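\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcounter{claim}[theorem]
\newenvironment{claim}
 {\par\medskip\refstepcounter{claim}\noindent(\arabic{claim})\ \itshape}
 {\par\medskip}
\newenvironment{proofclaim}
 {\noindent\ignorespaces}
 {So~(\arabic{claim}) holds.\par\medskip}

\newcommand{\sm}{\setminus}
\def\d{\hbox{-}}

\title{Coloring wheel-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is \emph{wheel-free} if no vertex has three neighbors in a
chordless cycle.  Burling's construction gives wheel-free graphs on $n$
vertices that need $\Omega(\log\log n)$ colors.  We prove that
$(\log\log n)^c$ colors suffice for all wheel-free graphs, where $c$ is
an absolute constant.  It follows that the largest chromatic number of a
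wheel-free graph of Euler genus at most $g$ is $(\log\log g)^{\Theta(1)}$.
\end{abstract}

\section{Introduction}

Graphs are finite, with no loops or parallel edges, and logarithms are to
base~2.  A \emph{wheel} consists of a chordless cycle, its \emph{rim},
and one more vertex adjacent to three or more vertices of the rim.  As
in~\cite{acst}, the rim may be a triangle.  A graph is \emph{wheel-free}
if none of its induced subgraphs is a wheel.

Aboulker, Chudnovsky, Seymour and Trotignon~\cite{acst} showed that three
colors are enough for planar wheel-free graphs, and pointed out the lack
of any bound without planarity.  Trotignon's question of whether a
constant bound exists led to the following results.

\begin{itemize}
\item Bousquet and Thomass\'e~\cite{bt} proved that the chromatic number
  is bounded if some complete bipartite graph is also excluded.
\item Davies~\cite{davies}, and Pournajafi and Trotignon~\cite{pt},
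  answered the question in the negative.  They proved that the
  triangle-free graphs constructed by Burling~\cite{burling} are
  wheel-free.  The $k$th of these graphs has chromatic number $k$ and
  $2^{2^{\Theta(k)}}$ vertices.
\end{itemize}

This leaves open how many colors a wheel-free graph on $n$ vertices may
need.  Burling's graphs need $\Omega(\log\log n)$, while general
triangle-free graphs may need a power of $n$.  Upper bounds of order
$\log\log n$ are known for some geometric classes that contain Burling's
graphs, such as triangle-free rectangle overlap graphs~\cite{kpw} and
triangle-free L-graphs~\cite{walczakL}.  Also, cliques and Burling's
graphs are the only causes of large chromatic number when the induced
subdivisions of a fixed graph are excluded~\cite{abd,walczak}.  These
results do not apply to wheel-free graphs, since every graph has a
wheel-free subdivision.  Our main result is that the growth is doubly
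logarithmic, up to a power, in the whole class.

\begin{theorem}\label{th:main}
  There is a constant $c$ such that, for all $n\ge 16$, every wheel-free
  graph with at most $n$ vertices has chromatic number at most
  $(\log\log n)^c$.
\end{theorem}

Some authors require rims to have length at least four, so that large
cliques are allowed.  The bound then holds up to a factor that depends
only on the clique number (Theorem~\ref{th:omega}).

Theorem~\ref{th:main} shows that the smallest wheel-free graph with
chromatic number $k$ has $2^{2^{k^{\Theta(1)}}}$ vertices.  It also shows
what becomes of the coloring theorem of~\cite{acst} on other surfaces.

\begin{theorem}\label{th:genus}
  The largest chromatic number of a wheel-free graph of Euler genus at
  most $g$ is $(\log\log g)^{\Theta(1)}$ as $g\to\infty$.
\end{theorem}

\begin{proof}
  Given such a graph, repeatedly delete vertices of degree at most six.
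  If $k>0$ vertices remain, Euler's formula gives $7k/2\le 3k+3g$, so
  $k\le 6g$.  Color them by Theorem~\ref{th:main} and put the deleted
  vertices back greedily.  For $g\ge3$, this takes at most
  $\max\{7,(\log\log 6g)^c\}$ colors.  For the lower bound, use Burling's
  graphs and the fact that a graph on $k$ vertices has Euler genus at most
  $k^2$.
\end{proof}

Our constant $c$ comes from Ramsey's theorem and is very large.  We do
not know whether $O(\log\log n)$ colors always suffice.

\medskip

The double logarithm comes from a theorem on tree-decompositions, proved
in Section~\ref{sec:td}.  In Section~\ref{sec:theta} we show that a set
of large chromatic number cannot be reached from many vertices in
independent ways.  In Section~\ref{sec:balls} we find a ball of radius
two with large chromatic number.  In Section~\ref{sec:covers} we refine
it so that the next ball is independent of it.  Section~\ref{sec:col}
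repeats this step to prove Theorem~\ref{th:main}.  Studying the chromatic
number through balls and nested covers is a method that we take from
Chudnovsky, Scott and Seymour~\cite{css}.

\subsection*{Notation and preliminary results}

We identify a set of vertices with the subgraph that it induces.  The
sets of vertices at distance exactly one and exactly two from $X$ are
$N(X)$ and $N^2(X)$.  Those at distance at most one and at most two are
$N[X]$ and $N^2[X]$.  Two sets are \emph{anticomplete} if they are
disjoint and no edge joins them.  A \emph{hole} is a chordless cycle of
length at least four.  A \emph{theta} consists of two nonadjacent
vertices, its \emph{ends}, joined by at least three induced paths, its
\emph{legs}, whose interiors are pairwise anticomplete.  Ramsey numbers
are denoted by $R(s,t)$.

Fix $n\ge16$ and put
\[ L=8+2\lceil\log\log n\rceil . \]
Constants never depend on $n$.  From now on, $G$ denotes a non-null
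\emph{triangle-free} wheel-free graph with at most $n$ vertices.
Triangles return only at the end of Section~\ref{sec:col}.  We often use
without comment that neighborhoods in $G$ are stable, and that no vertex
has three neighbors in a hole.

Two known results are used.  The first is a special case of the theorem
on banana trees.

\begin{theorem}[Scott and Seymour~\cite{ss}]\label{th:banana}
  There is a constant $c_0$ such that every triangle-free graph with
  chromatic number greater than $c_0$ has an induced theta with three
  legs, each of length at least four.
\end{theorem}

The second describes the maximal cliques of a minimal chordal supergraph.

\begin{theorem}[Bouchitt\'e and Todinca~\cite{pmc}]\label{th:pmc}
  Every non-null graph $F$ has a tree-decomposition with at most $|V(F)|$
  nodes in which each bag $\Omega$ has the following properties.  No
  component $C$ of $F\sm\Omega$ satisfies $N(C)=\Omega$, and every two
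  nonadjacent vertices of $\Omega$ have neighbors in a common component of
  $F\sm\Omega$.
\end{theorem}

\section{Tree-decompositions}\label{sec:td}

The next theorem holds for all graphs.  Its square-root recursion is of
the kind used to answer path queries in trees~\cite{as}.

\begin{theorem}\label{th:td}
  Suppose that a graph $F$ has a tree-decomposition with at most $n$
  nodes in which every bag $\Omega$ satisfies $\chi(N[\Omega])\le d$.
  Then $\chi(F)\le dL$.
\end{theorem}

\begin{proof}
  For a set $U$ of nodes, let $V_U$ be the union of their bags.  Put
  $k_j=2^{2^j+2}$.  We prove by induction on $j$ that
  $\chi(V_U)\le(8+2j)d$ whenever $|U|\le k_j$.  This is clear for $j=0$,
  and $j=\lceil\log\log n\rceil$ gives the theorem.

  Let $j\ge1$ and root the tree.  While more than $\sqrt{k_j}$ nodes of
  $U$ remain, mark a deepest node whose subtree has more than $\sqrt{k_j}$
  of them, and remove that subtree.  Now restore the tree, and let $W$
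  consist of the marked nodes and their lowest common ancestors.  Then
  $|W|\le2\sqrt{k_j}=k_{j-1}$.  Each component $D$ of the tree minus $W$
  has at most $\sqrt{k_j}$ nodes of $U$ and at most two neighbors in~$W$.

  Let $Y_D=V_{U\cap D}\sm V_W$.  These sets are pairwise anticomplete.  A
  neighbor of $Y_D$ in $V_W$ lies in the bag of a neighbor of $D$.  So the
  vertices of $\bigcup_DY_D$ with a neighbor in $V_W$ can be colored with
  $2d$ colors.  What remains of the sets $Y_D$ is anticomplete to $V_W$.
  By induction, it can be colored together with $V_W$ using
  $(8+2(j-1))d$ further colors.
\end{proof}

\begin{lemma}\label{l:bip}
  Let $A$ be an induced path of $G$, and $B$ a connected set anticomplete
  to $A$.  The vertices outside $A\cup B$ that have exactly one neighbor
  in $A$ and at least one in $B$ induce a bipartite graph.
\end{lemma}

\begin{proof}
  Adjacent vertices have distinct neighbors in $A$, so we may direct each
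  edge according to the order along $A$.  Suppose that $x\to y\to z$.
  Then $x$ and $z$ are nonadjacent, and induced $xz$-paths through $A$ and
  through $B$ form a hole in which $y$ has three neighbors.  Hence every
  vertex is a source or a sink.
\end{proof}

An \emph{arc} is a single vertex, or an induced path contained in a hole.
No vertex of $G$ has three neighbors in an arc.

\begin{theorem}\label{th:arc}
  Some arc $P$ of $G$ satisfies $\chi(N^2(P))\ge\chi(G)/L^4-1$.
\end{theorem}

\begin{proof}
  We may take $G$ connected.  Let $\lambda$ be the maximum of
  $\chi(N^2(P))$ over all arcs $P$.

\begin{claim}\label{c:hole}
  Every hole $H$ satisfies $\chi(N(H))\le1+4L(2\lambda+4)$.
\end{claim}

\begin{proofclaim}
  Let $H$ have vertices $h_0,\dots,h_k$ in order, and let
  $W=N(H)\sm N(h_0)$.  For $x\in W$, let $h_{f(x)}$ and $h_{g(x)}$ be its
  neighbors in $H$, where $1\le f(x)\le g(x)\le k$.  Write $x\to y$ if
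  $x,y\in W$ are adjacent and $g(x)+2\le f(y)$.

  Suppose that $x_1\to x_2\to x_3\to x_4\to x_5$.  Let $P$ be the path
  from $h_{g(x_2)}$ to $h_{f(x_4)}$ in $H\sm h_0$.  Let $P'$ be the path
  of $H$ from $h_{g(x_5)}$ to $h_{f(x_1)}$ through $h_0$.  The set
  $P'\cup\{x_1,x_5\}$ is connected and anticomplete to $P$, and it contains
  the interior of an induced $x_2x_4$-path.  With $P$, this path forms a
  hole in which $x_3$ has three neighbors, a contradiction.  So $W$ can be
  partitioned into four sets, none containing a pair $x\to y$.

  Let $W'$ be one of them.  The sets
  $\Omega_i=\{x\in W': f(x)\le i\le g(x)+1\}$, for $1\le i\le k$, form a
  path-decomposition of $W'$.  A vertex of $\Omega_i$ adjacent to neither
  $h_{i-1}$ nor $h_i$ has exactly one neighbor in each of the paths
  $h_1\cdots h_{i-1}$ and $h_{i+1}\cdots h_k$.  So $\chi(\Omega_i)\le4$ by
  Lemma~\ref{l:bip}.  Let $y\in W'\sm\Omega_i$ have a neighbor in
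  $\Omega_i$.  If $f(y)>i$, then $y\in N^2(h_1\cdots h_i)$.  Otherwise
  $g(y)\le i-2$, and $y\in N^2(h_{i-1}\cdots h_k)$.  Theorem~\ref{th:td}
  now gives $\chi(W')\le L(2\lambda+4)$.
\end{proofclaim}

\begin{claim}\label{c:gyarfas}
  $G$ has a tree-decomposition with at most $n$ nodes in which each bag is
  contained in $N[P]\cup N[r]$ for some arc $P$ and vertex $r$.
\end{claim}

\begin{proofclaim}
  We adapt the path argument of Gy\'arf\'as~\cite{gyarfas}.  Let the root
  bag be $N[r_0]$ for some vertex $r_0$.  We recursively process pairs
  $(C,P)$, where $C$ is a connected set, $P$ is an induced path
  anticomplete to $C$, and $N(C)\subseteq N(P)$.  At first, $C$ is any
  component of $G\sm N[r_0]$ and $P=r_0$.

  Replace $P$ by a minimal subpath with $N(C)\subseteq N(P)$.  Each end of
  $P$ is then the only neighbor in $P$ of some vertex of $N(C)$.  Let $r$
  be one such vertex.  If $P$ has two ends, the two vertices so obtained
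  are adjacent or joined through $C$, and $P$ extends to a hole.  So $P$
  is an arc.  Create the bag $N(C)\cup(N(r)\cap C)$.  Below it, process
  $(C',P\cup\{r\})$ for each component $C'$ of $C\sm N(r)$.  Each bag
  contains a new vertex, so there are at most $n$ bags.
\end{proofclaim}

  By~(\ref{c:hole}), every arc $P$ satisfies
  $\chi(N^2[P])\le20L(\lambda+1)$.  By~(\ref{c:gyarfas}) and
  Theorem~\ref{th:td}, $\chi(G)\le40L^2(\lambda+1)\le L^4(\lambda+1)$.
\end{proof}

\section{Sets attached to a theta}\label{sec:theta}

Let $\Theta$ be an induced theta of $G$ with ends $u,u'$ and legs
$P_1,\dots,P_{60}$.  A \emph{terminal of type $a$} is a vertex of
$N(\Theta)$ whose neighbors in $\Theta$ all lie in $P_a\sm N[\{u,u'\}]$.

\begin{theorem}\label{th:theta}
  Let $X$ be anticomplete to $\Theta$.  If every $x\in X$ is adjacent to a
  terminal $p_a(x)$ of each type $a$, then $\chi(X)\le c_0$.
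\end{theorem}

\begin{proof}
  A \emph{rung} is an induced path whose ends are terminals of different
  types and whose interior is a nonempty subset of $X$.

\begin{claim}\label{c:rungs}
  If $R,R'$ are anticomplete rungs whose four ends have different types,
  then no vertex has three neighbors in $R\cup R'$.
\end{claim}

\begin{proofclaim}
  Follow two legs to join one end of $R$ to one end of $R'$ through $u$.
  Join the other two ends in the same way through $u'$.  The result is a
  hole.
\end{proofclaim}

  A terminal $t$ \emph{excludes} type $a$ at $y\in X$ if $t$ has type $a$
  or is adjacent to $p_a(y)$.

\begin{claim}\label{c:exclude}
  A terminal excludes at most two types at each $y\in X$.
\end{claim}

\begin{proofclaim}
  Otherwise, a terminal $t$ is adjacent to $p_a(y)$ and $p_b(y)$, where
  $a$, $b$ and the type of $t$ are all different.  Extend the rung
  $p_a(y)\d y\d p_b(y)$ along $P_a$ to $u$ and along $P_b$ to $u'$.  Close
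  it with the leg in which $t$ has a neighbor.  Then $t$ has three
  neighbors in a hole.
\end{proofclaim}

\begin{claim}\label{c:private}
  Let $C\subseteq X$ be a hole of length at least eight, and let $y\in C$.
  Then $p_a(y)$ has a neighbor in $C\sm y$ for at most $24$ types $a$.
\end{claim}

\begin{proofclaim}
  For distinct $x,r\in C$, write $x\to r$ if $r$ is adjacent to $p_a(x)$
  for at least six types $a$.  Suppose that $p_a(y)$ has a neighbor $r_a$
  in $C\sm y$, necessarily unique, for 25 types $a$.

  We first find $r$ with $y\to r$.  Let $y\d z\d z'$ be a path of $C$.  Let
  $D$ consist of $z'$ and the neighbors of $p_1(z)$ and $p_2(z)$ in
  $C\sm z$.  Then $|D|\le3$, and $C\sm(D\cup\{y,z\})$ has at most three
  components.  Keep 21 of the 25 types that are excluded at $y$ by neither
  $p_1(z)$ nor $p_2(z)$.  Suppose that $r_a$ and $r_b$ lie in the same
  component, for two of these types.  Then a rung from $p_a(y)$ to
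  $p_b(y)$ is anticomplete to $p_1(z)\d z\d p_2(z)$, and $y$
  contradicts~(\ref{c:rungs}).  So $r_a\in D$ for at least 18 types, and
  $y\to r$ for some $r\in D$.

  Next, suppose that $x\to r$ and that $x'\in C\sm N[r]$ is adjacent to
  $x$.  We show that $x'\to r$.  If not, take two terminals
  $p_{a'}(x'),p_{b'}(x')$ nonadjacent to $r$.  By~(\ref{c:exclude}), there
  are two types $a,b$ that neither of them excludes at $x$, such that $r$
  is adjacent to $p_a(x)$ and $p_b(x)$.  Now $x$ has three neighbors in the
  rungs $p_a(x)\d r\d p_b(x)$ and $p_{a'}(x')\d x'\d p_{b'}(x')$, contrary
  to~(\ref{c:rungs}).

  One of the $yr$-paths of $C$ has length at least four.  Moving two steps
  along it, we find $y'\to r$, with $y'$ nonadjacent to $y$.
  By~(\ref{c:exclude}), we may choose two terminals at $y$ and two at
  $y'$, of four different types, pairwise nonadjacent and all adjacent to
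  $r$.  Each has only two neighbors in $C$.  So they give anticomplete
  rungs through $y$ and $y'$, and $r$ contradicts~(\ref{c:rungs}).
\end{proofclaim}

  Suppose that $\chi(X)>c_0$, and let $F\subseteq X$ be a theta given by
  Theorem~\ref{th:banana}.  Let $v$ be an end of $F$, with neighbors
  $y_1,y_2,y_3$ in $F$.  By~(\ref{c:private}), for all but at most 48 types
  $a$, the only neighbor of $p_a(y_i)$ in $F$ is $y_i$.  Choose such
  terminals $t_2,t_2'$ at $y_2$, then $t_1$ at $y_1$, then $t_3$ at $y_3$.
  Each time, avoid the at most six types excluded by the earlier choices.
  The $y_1y_3$-path of $F\sm v$ extends by $t_1$ and $t_3$ to a rung
  anticomplete to $t_2\d y_2\d t_2'$.  So $v$ contradicts~(\ref{c:rungs}).
\end{proof}

For the rest of the paper, put $m=R(4,60)+1$.

\begin{theorem}\label{th:multi}
  There is a constant $c_1$ with the following property.  Let
  $\{z_1,\dots,z_m\}$ be a stable set of $G$ anticomplete to a set $X$.
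  Suppose that for each $a$, every $x\in X$ has a neighbor $p_a(x)$ that is
  adjacent to $z_a$ and to no other $z_b$.  Then $\chi(X)\le c_1$.
\end{theorem}

\begin{proof}
  Put $p_0(x)=x$ and $W(x)=\{p_0(x),\dots,p_m(x)\}$.  For $x,y\in X$, let
  $\pi(x,y)$ be the set of pairs $(a,b)$ such that $p_a(x)$ is adjacent to
  $p_b(y)$.  There are at most $k=2^{(m+1)^2}$ such sets.

  Let $X_0=X$.  For $i=1,\dots,k+1$, choose $x_i\in X_{i-1}$.  Partition
  $X_{i-1}\sm N[W(x_i)]$ according to the value of $\pi(x_i,y)$.  Let $X_i$
  be a part of maximum chromatic number, and $\pi_i$ the corresponding
  value.  Then $\chi(X_i)\ge(\chi(X_{i-1})-m-1)/k$.  So if $\chi(X)$ exceeds
  a suitable constant, $Y=X_{k+1}$ satisfies $\chi(Y)>c_0$.  Choose $i<j$
  with $\pi_i=\pi_j$, and call this set $\pi$.

  Suppose that $(0,a),(0,b)\in\pi$ for distinct $a,b\ge1$.  By
  Theorem~\ref{th:banana}, $Y$ contains a hole $C$ of length $\ell\ge8$.
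  For each $y\in C$, at most two other vertices of $C$ are adjacent to
  $p_a(y)$ or $p_b(y)$.  Since $\ell(\ell-3)/2>2\ell$, there are
  nonadjacent $y,y'\in C$ such that $y'$ is adjacent to neither of
  $p_a(y),p_b(y)$, and $y$ to neither of $p_a(y'),p_b(y')$.  These four
  vertices are neighbors of $x_i$, and hence pairwise nonadjacent.  With
  $y,y',z_a,z_b$ they form a hole, a contradiction.  So $(0,a)\in\pi$ for
  at most one $a\ge1$; discard that index.

  If $(a,b),(b,d),(a,d)\in\pi$, then $p_a(x_i),p_b(x_j),p_d(y)$ form a
  triangle for every $y\in Y$.  So the digraph $\pi$ has no loop and no
  transitive triangle, and its underlying graph has no $K_4$.  Hence 60 of
  the remaining indices in $\{1,\dots,m\}$ span no pair of $\pi$.  For
  these indices, the paths $x_i\d p_a(x_i)\d z_a\d p_a(x_j)\d x_j$ form an
  induced theta anticomplete to $Y$.  For $y\in Y$, the vertex $p_a(y)$ is
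  a terminal of type $a$.  This contradicts Theorem~\ref{th:theta}.
\end{proof}

\section{Balls of radius two}\label{sec:balls}

\begin{theorem}\label{th:ball}
  There is a constant $c_2$ such that some vertex $v$ of $G$ satisfies
  $\chi(N^2[v])\ge\chi(G)/L^{c_2}$.
\end{theorem}

\begin{proof}
  Let $M=R(3,60)$.  By repeated use of the Erd\H os--Szekeres theorem on
  monotone sequences, there is $K$ with the following property: for any
  $M$ linear orders of $K$ objects, some three objects have the same middle
  one in every order.  Put $\varepsilon=2^{-M^2}3^{-MK^2}$.

  Let $\tau=\max_v\chi(N^2[v])$, and suppose that $\chi(G)>L^{c_2}\tau$.
  We shall pass to a subset a bounded number of times.  Each time, the
  chromatic number is divided by at most $L^{O(1)}$ and decreased by
  $O(\tau)$, with constants independent of $c_2$.  We call the resulting
  sets \emph{large}.  Their chromatic number is at least
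  $L^{c_2-O(1)}\tau$, and we take $c_2$ so that this exceeds every constant
  multiple of $\tau$ needed below.

  A \emph{system} consists of a large set $X$, induced paths
  $H_1,\dots,H_M$, and neighbors $p_1(x),\dots,p_M(x)$ of each $x\in X$,
  such that:
  \begin{itemize}
  \item $X,H_1,\dots,H_M$ are pairwise anticomplete;
  \item no vertex has three neighbors in any $H_j$;
  \item $p_j(x)$ has a neighbor in $H_j$, and none in $H_i$ for $i<j$.
  \end{itemize}
  To obtain one, let $Y_0=V(G)$.  For $j=1,\dots,M$, apply
  Theorem~\ref{th:arc} to the graph $Y_{j-1}$ to get an arc $H_j$, and let
  $Y_j$ be the set at distance two from $H_j$ in that graph.  Take $X=Y_M$,
  and choose $p_j(x)$ in $Y_{j-1}$.

  Put $W(x)=\{x,p_1(x),\dots,p_M(x)\}$.  Let $I_j(x)$ be the minimal
  subpath of $H_j$ that contains all neighbors of $W(x)$ in $H_j$.

\begin{claim}\label{c:thin}
  There is a system in which
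  $\chi(\{x\in X:h\in I_j(x)\})\le\varepsilon\chi(X)$ for all $j$ and all
  $h\in H_j$.
\end{claim}

\begin{proofclaim}
  Suppose that the inequality fails for $h\in H_j$.  The set $Z$ of all
  $x\in X\sm N^2[h]$ with $h\in I_j(x)$ is large.  For $x\in Z$, the set
  $W(x)$ has neighbors in both components of $H_j\sm h$.  For one component
  $H'$, the set of $x\in Z$ such that $p_j(x)$ has a neighbor in $H'$ is
  large.  Replace $X$ by this set and $H_j$ by $H'$.  This decreases the
  maximum, over $x\in X$, of the number of edges between $W(x)$ and
  $H_1\cup\dots\cup H_M$.  So it happens at most $2M^2$ times.
\end{proofclaim}

  Fix such a system.  Choose $X_0\subseteq X$ with
  $\chi(X_0)\ge2^{-M^2}\chi(X)$ so that, for all $i<j$, whether $p_i(x)$
  has a neighbor in $H_j$ does not depend on $x\in X_0$.  If it has one,
  call $i$ and $j$ \emph{linked}.

\begin{claim}\label{c:between}
  There are $x_1,x_2\in X_0$ and a large set $Y\subseteq X_0$ such that,
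  for every $x\in Y$, the sets $W(x_1),W(x),W(x_2)$ are pairwise
  anticomplete, and $I_j(x)$ lies strictly between $I_j(x_1)$ and
  $I_j(x_2)$ for all $j$.
\end{claim}

\begin{proofclaim}
  We use a splitting step similar to one in~\cite{walczak}.  Let
  $A,B\subseteq X_0$ have chromatic number at least
  $\beta\ge3\varepsilon\chi(X)$, and fix $j$.  Let $h$ be the first vertex
  of $H_j$ such that in one of the two sets, say $A$, the vertices $x$ with
  $I_j(x)$ ending at or before $h$ form a set $A'$ with
  $\chi(A')\ge\beta/3$.  By the choice of $h$ and~(\ref{c:thin}), the
  vertices $x\in B$ with $I_j(x)$ starting after $h$ form a set $B'$ with
  $\chi(B')\ge\beta/3$.  Along $H_j$, all intervals of $A'$ precede all
  intervals of $B'$.

  Start with $K$ copies of $X_0$, and perform this step for every pair of
  them and every $j$.  The choice of $\varepsilon$ allows this.  We obtain
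  $K$ large sets that are linearly ordered along each $H_j$.  So there are
  three of them, $A_1,A,A_2$, with $A$ always in the middle.  Take
  $x_1\in A_1$, then $x_2\in A_2\sm N^2[W(x_1)]$, and let
  $Y=A\sm N^2[W(x_1)\cup W(x_2)]$.
\end{proofclaim}

  Suppose that 60 indices are pairwise not linked.  For each of them,
  say $a$, join $p_a(x_1)$ to $p_a(x_2)$ by an induced path through $H_a$.
  With $x_1$ and $x_2$, these paths form an induced theta.
  By~(\ref{c:between}), Theorem~\ref{th:theta} applies and gives
  $\chi(Y)\le c_0$, a contradiction.

  So there are pairwise linked indices $i<j<k$.  Let $s=p_i(x_1)$ and
  $s'=p_i(x_2)$.  For $\ell\in\{i,j,k\}$, let $Q_\ell\subseteq H_\ell$ be
  the interior of an induced $ss'$-path.  It contains $I_\ell(x)$ for all
  $x\in Y$.  Any two of $Q_i,Q_j,Q_k$ form a hole with $s$ and $s'$.

  Let $x\in Y$.  Then $p_i(x)$ has neighbors in $Q_i$ and $Q_j$, and
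  $p_j(x)$ has neighbors in $Q_j$ and $Q_k$.  So each has exactly one
  neighbor in $Q_j$.  Let $f(x)$ and $g(x)$ be the respective positions of
  these neighbors along $Q_j$.  By Lemma~\ref{l:bip}, the set
  $\{p_j(x):x\in Y\}$ is bipartite.  Hence, after reversing $Q_j$ if
  necessary, there is a large set $Y'\subseteq Y$ such that
  $\{p_j(x):x\in Y'\}$ is stable, $g$ has constant parity on $Y'$, and
  $f\le g$ on $Y'$.

  Since $\chi(Y')>\tau$, the function $g$ is nonconstant on some component
  of $Y'$.  So $Y'$ has an edge $xy$ with $g(x)+2\le g(y)$.  In the hole
  $Q_i\cup Q_j\cup\{s,s'\}$, replace the vertices of $Q_j$ strictly between
  positions $g(x)$ and $g(y)$ by the path $p_j(x)\d x\d y\d p_j(y)$.  The
  result is a hole, since $p_j(x)$ and $p_j(y)$ have no neighbor in $Q_i$.
  The vertex $p_i(x)$ has three neighbors in it: $x$, the vertex of $Q_j$
  in position $f(x)$, and a vertex of $Q_i$.  This is a contradiction.
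\end{proof}

\section{Sparse covers}\label{sec:covers}

A \emph{cover} is a triple $(z,T,X)$ such that $T\subseteq N(z)$, the set
$X$ is anticomplete to $z$, and every vertex of $X$ has a neighbor in $T$.
It is \emph{sparse} if, for every $v\in X$, the set of vertices of $X$
that have a common neighbor with $v$ in $T$ has chromatic number at
most~8.

We reach sparse covers through an intermediate notion.  A cover $(z,T,X)$
is \emph{split} if there are a set $Q\subseteq V(G)\sm(T\cup\{z\})$
anticomplete to $X$, and nonempty sets $S(x)\subseteq N(x)$ for $x\in X$,
with the two properties below.  The components of $T\cup Q$ are called
\emph{pieces}.  An induced path in $X\cup T\cup Q$ is \emph{free} if it has
two distinct ends, both in $T$, and each end is the only vertex of the path
in its piece.
\begin{enumerate}
\item[(a)] If two nonadjacent vertices $x,y\in X$ have neighbors in a
  common piece, then one of $S(x),S(y)$ contains the other.
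\item[(b)] No vertex of $G$ has three neighbors in a free path.
\end{enumerate}
Applied to $z$, property (b) shows that the interior of a free path avoids
$T$, and hence lies in $X$.

\begin{theorem}\label{th:split}
  There is a constant $c_3$ such that if $\chi(G)\ge L^{c_3}$, then $G$ has
  a split cover $(z,T,X)$ with $\chi(X)\ge\chi(G)/L^{c_3}$.
\end{theorem}

\begin{proof}
  We start with $Y_0=V(G)$ and perform $R(3,m)$ stages.  At the start of
  stage $r$, we have covers $(z_i,T_i,Y_{r-1})$ for all $i<r$.  Apply
  Theorem~\ref{th:ball} to the graph $Y_{r-1}$ to obtain $z_r$.  Let $T_r$
  and $Z$ be the sets at distance one and two from $z_r$ in that graph.

  For each $x\in Z$, record the set of indices $i<r$ such that all
  neighbors of $x$ in $T_i$ are adjacent to $z_r$.  Partition $Z$
  accordingly, and let $Y_r$ be a part of maximum chromatic number.  Call
  $i$ and $r$ \emph{nested} if $i$ is recorded for $Y_r$.  For every other
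  $i<r$, replace $T_i$ by $T_i\sm N(z_r)$.  Now $(z_i,T_i,Y_r)$ is a cover
  for all $i\le r$, and
  \[ \chi(Y_r)\ge 2^{-r}\bigl(\chi(Y_{r-1})/L^{c_2}-2\bigr). \]
  For a suitable $c_3$, every $Y_r$ therefore satisfies $\chi(Y_r)>c_1$ and
  $\chi(Y_r)\ge\chi(G)/L^{c_3}$.

  Theorem~\ref{th:multi}, applied to the last set $Y_r$, shows that any $m$
  indices include a nested pair.  So there are pairwise nested indices
  $i<j<k$.  Let $(z,T,X)$ be the cover $(z_k,T_k,Y_k)$ at the end of stage
  $k$.  Let $S$ and $S'$ be the sets of vertices of $T_i$ and $T_j$,
  respectively, that are present at that time and have a neighbor in
  $T\cup X$.  The construction gives the following.
  \begin{itemize}
  \item Every vertex of $T\cup X$ has a neighbor in $S$ and one in $S'$.
  \item $S\subseteq N(z_i)$, and $z_i$ is anticomplete to
    $S'\cup T\cup X\cup\{z\}$.
  \item $S\cup S'\subseteq N(z_j)$, so $S\cup S'$ is stable; and $z_j$ is
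    anticomplete to $T\cup X\cup\{z\}$.
  \item A vertex of $S\cup S'$ with a neighbor in $X$ is adjacent to $z$,
    and so has no neighbor in $T$.
  \end{itemize}
  Put $Q=S'\cap N(T)$ and $S(x)=S\cap N(x)$.  Then $Q$ is anticomplete
  to~$X$.

  Suppose that $x,y$ violate (a).  Take $s\in S(x)\sm S(y)$ and
  $s'\in S(y)\sm S(x)$.  An induced $xy$-path through their common piece
  forms a hole with $s\d z_i\d s'$.  But $z$ is adjacent to $s$, to $s'$,
  and to a vertex of $T$ in this hole.  So (a) holds.

  For (b), we first show that any two vertices $a,b\in T$ with a common
  neighbor $s\in S$ lie in the same piece.  Otherwise, let $a',b'\in S'$ be
  adjacent to $a,b$ respectively.  Then
  $z_j\d a'\d a\d z\d b\d b'\d z_j$ is a hole in which $s$ has three
  neighbors.  Now let $P$ be a free path with ends $a,b$, and let
  $s,s'\in S$ be adjacent to $a,b$ respectively.  Neither $s$ nor $s'$ has
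  another neighbor in $P$.  So $P$ forms a hole with $s\d z_i\d s'$, and
  (b) follows.
\end{proof}

\begin{theorem}\label{th:sparse}
  If $(z,T,X)$ is a split cover, then there is a sparse cover $(z,T',Y)$
  with $T'\subseteq T$, $Y\subseteq X$ and $\chi(X)\le L(9\chi(Y)+8)$.
\end{theorem}

\begin{proof}
  Let $\beta$ be the maximum of $\chi(Y)$ over all sparse covers
  $(z,T',Y)$ with $T'\subseteq T$ and $Y\subseteq X$.

  Call $x,y\in X$ \emph{unrelated} if they are nonadjacent and neither of
  $S(x),S(y)$ contains the other.  By (a), no piece has neighbors of two
  unrelated vertices.  Adjacent vertices have disjoint sets $S(x)$, so
  vertices whose sets form a chain are pairwise nonadjacent.  By Dilworth's
  theorem and $R(3,4)=9$, every subset of $X$ with chromatic number at
  least~9 has four pairwise unrelated vertices.

  Let $F$ be the graph on $X$ in which two vertices are adjacent if they
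  are adjacent in $G$ or have neighbors in a common piece.  Adjacency
  refers to $G$ unless $F$ is mentioned.  For $A\subseteq X$, let $A^*$ be
  the union of $A$ and all pieces that have a neighbor in $A$.  If $A$ is
  connected in $F$, then $A^*$ is connected.  If $A,B$ are anticomplete in
  $F$, then $A^*,B^*$ are anticomplete.

\begin{claim}\label{c:one}
  Let $B,Y\subseteq X$ be disjoint, with $B$ connected in $F$, and suppose
  that no piece has neighbors in both.  Then $\chi(Y)\le\beta$ in each of
  the following cases:
  \begin{enumerate}
  \item[(i)] every vertex of $Y$ has a neighbor in $\Sigma=B$;
  \item[(ii)] $Y$ is anticomplete to $B$, and every vertex of $Y$ has a
    neighbor in $\Sigma=X\cap N(B^*)$.
  \end{enumerate}
\end{claim}

\begin{proofclaim}
  We show that $(z,T,Y)$ is sparse.  Otherwise there are $v\in Y$, pairwise
  unrelated $y_1,\dots,y_4\in Y\sm v$, and vertices $a_i\in T$ adjacent to
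  $v$ and $y_i$.  The $a_i$ lie in distinct pieces, all anticomplete to
  $B^*$.  Also $y_i$ is adjacent neither to $v$ nor to $a_j$ for $j\ne i$.

  Suppose that $y_i$ has a neighbor $\sigma_i\in\Sigma\sm N(v)$ for
  $i=1,2,3$.  Note that $\sigma_i$ is nonadjacent to $a_i$.  If $\sigma_i$
  is adjacent to $a_j$ for all distinct $i,j\le3$, these six vertices form
  a hole in which $z$ has three neighbors.  So we may take $\sigma_1$
  nonadjacent to $a_2$.  Let $P$ be a shortest path from $\sigma_1$ to $T$
  with $P\sm\sigma_1\subseteq B^*$.  In case (i), $P$ has length one.  So
  in both cases $P\sm\sigma_1$ is anticomplete to $Y$.  Then
  $P\d\sigma_1\d y_1\d a_1\d v\d a_2$ is a free path with $a_1$ in its
  interior, contrary to (b).

  Hence, after renumbering, all neighbors of $y_1$ and $y_2$ in $\Sigma$
  are adjacent to $v$.  Choose such neighbors $\sigma_1,\sigma_2$, and an
  induced $y_1y_2$-path $R$ with interior in
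  $B^*\cup\{\sigma_1,\sigma_2\}$.  Since $a_1,a_2,\sigma_1,\sigma_2$ all
  lie in the stable set $N(v)$, the path $a_1\d R\d a_2$ is free.  The
  neighbor of $y_1$ in $R$ belongs to $\Sigma$.  So $v$ has three neighbors
  in this free path, a contradiction.
\end{proofclaim}

\begin{claim}\label{c:two}
  Let $A,B$ be connected and anticomplete in $F$.  Let
  $Z\subseteq X\sm(A\cup B)$, and suppose that every vertex of $Z$ has
  neighbors in both $T\cap A^*$ and $T\cap B^*$.  Then
  $\chi(Z)\le2\beta+4$.
\end{claim}

\begin{proofclaim}
  We may suppose that $Z$ has an edge $ww'$.  Choose $s\in S(w)$ and
  $s'\in S(w')$.  Since $S(w)\cap S(w')=\emptyset$, every vertex of $Z$
  outside the four stable sets $N(w),N(w'),N(s),N(s')$ is unrelated to $w$
  or to $w'$.  By symmetry, it is enough to show that $(z,T\cap B^*,Y)$ is
  sparse, where $Y$ is the set of vertices of $Z$ unrelated to $w$.

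  Suppose not.  Then there are $v\in Y$, unrelated $y_1,y_2\in Y\sm v$, and
  vertices $b_i\in T\cap B^*$ adjacent to $v$ and $y_i$.  Let
  $b_0\in T\cap B^*$ be adjacent to $w$.  The vertices $b_0,b_1,b_2$ lie in
  distinct pieces.  For $i=1,2$, let $R_i$ be an induced $wy_i$-path with
  interior in $A^*$.  Let $R_0$ be an induced $wv$-path with interior
  in~$B^*$.

  Whichever paths are chosen, they lie in $X$.  Indeed, $b_0\d R_i\d b_i$
  is free for $i=1,2$, and $R_0$ extends to a free path by neighbors of $w$
  and $v$ in $T\cap A^*$.  For $i=0,1,2$, let $\sigma_i$ be the last
  interior vertex of $R_i$, counting from $w$.  Let $e_i\in T$ be adjacent
  to $\sigma_i$, so that $e_1,e_2\in A^*$ and $e_0\in B^*$.  Then $e_i$ has
  no other neighbor in $R_i$, since otherwise $R_i$ could be rerouted
  through $e_i$.

  Suppose that $v$ is nonadjacent to $\sigma_1$.  Then $v$ is adjacent to
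  $e_1$, for otherwise $e_1\d\sigma_1\d y_1\d b_1\d v\d b_2$ is a free path
  with $b_1$ in its interior.  Also $v$ has a neighbor in the interior of
  $R_1$, for otherwise the same is true of $b_0\d R_1\d b_1\d v\d b_2$.
  Thus $v$ has three neighbors in the free path
  \[ e_1\d\sigma_1\d R_1\d w\d R_0\d\sigma_0\d e_0, \]
  a contradiction.  So $v$ is adjacent to $\sigma_1$, and likewise to
  $\sigma_2$.

  There is an induced $y_1y_2$-path $R\subseteq R_1\cup R_2$ that contains
  $\sigma_1$ or $\sigma_2$.  Indeed, if $y_1$ has a neighbor in $R_2$, take
  $R$ within $R_2\cup\{y_1\}$; and if not, every choice of $R$ contains
  $\sigma_1$.  Now $v$ has three neighbors in the free path
  $b_1\d R\d b_2$, a contradiction.
\end{proofclaim}

  Call $Z\subseteq X$ \emph{flanked} if there are sets $A,B\subseteq X\sm Z$,
  connected and anticomplete in $F$, such that every vertex of $Z$ has an
  $F$-neighbor in each.  The vertices of $Z$ with no neighbor in
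  $T\cap A^*$ satisfy case (i) of~(\ref{c:one}), and so do those with no
  neighbor in $T\cap B^*$.  With~(\ref{c:two}), this shows that every
  flanked set has chromatic number at most $4\beta+4$.

  We may suppose that $X\ne\emptyset$.  Take a tree-decomposition of $F$ as
  in Theorem~\ref{th:pmc}.  It is also a tree-decomposition of the subgraph
  of $G$ induced by $X$.  By Theorem~\ref{th:td}, the next claim completes
  the proof.

\begin{claim}\label{c:bags}
  Every bag $\Omega$ satisfies $\chi(X\cap N[\Omega])\le9\beta+8$.
\end{claim}

\begin{proofclaim}
  Let $C$ be a component of $F\sm\Omega$, and choose
  $v\in\Omega\sm N_F(C)$.  Let $B$ consist of $v$ and all components of
  $F\sm\Omega$ in which $v$ has an $F$-neighbor.  In $F$, the set $B$ is
  connected and anticomplete to $C$, and every vertex of $N_F(C)$ has a
  neighbor in $B$.  So $N_F(C)$ is flanked.  Also, case (ii)
  of~(\ref{c:one}) gives $\chi(C\cap N(\Omega))\le\beta$.  The components
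  are pairwise anticomplete, so $\chi(X\cap N(\Omega))\le\beta$.

  It remains to show that $\chi(\Omega)\le8\beta+8$.  If $\Omega$ is a
  clique of $F$, it has no two unrelated vertices, and $\chi(\Omega)\le8$.
  Otherwise, we work in $F$.  Choose a minimal family $\mathcal C$ of
  components of $F\sm\Omega$ such that every two nonadjacent vertices of
  $\Omega$ have neighbors in a common member.  Let $C\in\mathcal C$.  There
  are nonadjacent $x,y\in\Omega$ for which $C$ is the only such member.
  Let $D_x$ consist of $x$ and the members of $\mathcal C\sm\{C\}$ in which
  $x$ has a neighbor, and define $D_y$ similarly.  These two sets are
  connected and anticomplete, and every vertex of $\Omega\sm N_F(C)$ has a
  neighbor in each.  Hence $\Omega$ is the union of two flanked sets.
\end{proofclaim}
\end{proof}

\section{The chromatic number of wheel-free graphs}\label{sec:col}

\begin{theorem}\label{th:tf}
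  There is a constant $c_4$ such that every triangle-free wheel-free graph
  $G$ with at most $n$ vertices satisfies $\chi(G)\le L^{c_4}$.
\end{theorem}

\begin{proof}
  By Theorems~\ref{th:split} and~\ref{th:sparse}, there is a constant $d$
  such that every $Y\subseteq V(G)$ with $\chi(Y)\ge L^d$ contains a sparse
  cover $(z,T,X)$ with $\chi(X)\ge\chi(Y)/L^d$.

  Suppose that $\chi(G)>L^{c_4}$, and let $Y_0=V(G)$.  For $r=1,\dots,m$,
  choose such a cover $(z_r,T_r,X_r)$ in $Y_{r-1}$.  Obtain $Y_r$ from
  $X_r$ by deleting every vertex that has a common neighbor with $z_r$ in
  $T_1\cup\dots\cup T_{r-1}$.  For $i<r$ we have
  $X_r\cup\{z_r\}\subseteq X_i$, and the $i$th cover is sparse.  Hence
  \[ \chi(Y_r)\ge\chi(Y_{r-1})/L^d-8m. \]
  For a suitable $c_4$, all $m$ steps are possible and $\chi(Y_m)>c_1$.

  The set $\{z_1,\dots,z_m\}$ is stable and anticomplete to $Y_m$.  For
  $x\in Y_m$, let $p_i(x)$ be a neighbor of $x$ in $T_i$.  It is
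  nonadjacent to $z_r$ for $r<i$, because $T_i\subseteq X_r$.  It is
  nonadjacent to $z_r$ for $r>i$, because $x\in Y_r$.  This contradicts
  Theorem~\ref{th:multi}.
\end{proof}

It remains to allow triangles.  Wang and Wu~\cite{ww} study reductions of
this kind for wheel-free graphs.  The short one below is enough for us.  It
uses the argument about triangles from Section~2 of~\cite{acst}.

\begin{lemma}\label{l:cliques}
  Let $\omega\ge3$.  Let $F$ be a graph with clique number at most $\omega$
  in which no vertex has three neighbors in a hole.  Then $V(F)$ can be
  partitioned into two sets, each with clique number less than $\omega$.
\end{lemma}

\begin{proof}
  We may suppose that $F$ has an edge.  Let $P$ be a longest induced path,
  $v$ an end of $P$, and $u$ its neighbor in $P$.  We show that every clique
  $K$ of size $\omega$ containing $v$ also contains $u$.  The lemma then
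  follows by induction: partition $F\sm v$, and put $v$ in the part that
  does not contain $u$.

  Suppose that $u\notin K$, and let $x,y\in K\sm v$ be distinct.  By the
  choice of $P$, both have neighbors in $P\sm v$.  Let $P'$ be the shortest
  subpath starting at $v$ such that both have neighbors in $P'\sm v$.  One
  of them, say $x$, has no neighbor in the interior of $P'$.  Then $y$ has
  three neighbors in the chordless cycle $P'\cup\{x\}$, which must
  therefore be a triangle.  So $x$ and $y$ are adjacent to $u$.  Hence
  $K\cup\{u\}$ is a clique, a contradiction.
\end{proof}

\begin{theorem}\label{th:omega}
  Let $F$ be a graph with at most $n$ vertices and clique number at most
  $\omega$, where $n\ge16$ and $\omega\ge2$.  If no vertex of $F$ has three
  neighbors in a hole, then $\chi(F)\le2^{\omega-2}(\log\log n)^{4c_4}$.
\end{theorem}

\begin{proof}
  By repeated use of Lemma~\ref{l:cliques}, $V(F)$ is the union of
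  $2^{\omega-2}$ sets that induce triangle-free wheel-free graphs.  Apply
  Theorem~\ref{th:tf} to each, and note that $L\le(\log\log n)^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  A wheel-free graph has no $K_4$.  Apply Theorem~\ref{th:omega} with
  $\omega=3$, and take $c=4c_4+1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{acst} P.~Aboulker, M.~Chudnovsky, P.~Seymour and N.~Trotignon.
  Wheel-free planar graphs.  \emph{European J. Combin.} 49, 2015.
  arXiv:1309.7120.

\bibitem{abd} T.~Abrishami, M.~Bria\'nski, J.~Davies, X.~Du,
  J.~Masa\v r\'ikov\'a, P.~Rz\c a\.zewski and B.~Walczak.  Burling graphs
  in graphs with large chromatic number.  2026.

\bibitem{as} N.~Alon and B.~Schieber.  Optimal preprocessing for answering
  on-line product queries.  Technical report, Tel Aviv University, 1987.

\bibitem{pmc} V.~Bouchitt\'e and I.~Todinca.  Treewidth and minimum
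  fill-in: grouping the minimal separators.  \emph{SIAM J. Comput.} 31,
  2001.

\bibitem{bt} N.~Bousquet and S.~Thomass\'e.  On the chromatic number of
  wheel-free graphs with no large bipartite graphs.  Manuscript, 2015.

\bibitem{burling} J.~P.~Burling.  \emph{On coloring problems of families of
  polytopes}.  PhD thesis, University of Colorado, 1965.

\bibitem{css} M.~Chudnovsky, A.~Scott and P.~Seymour.  Induced subgraphs of
  graphs with large chromatic number. V. Chandeliers and strings.
  \emph{J. Combin. Theory Ser. B} 150, 2021.

\bibitem{davies} J.~Davies.  Triangle-free graphs with large chromatic
  number and no induced wheel.  \emph{J. Graph Theory} 103, 2023.

\bibitem{gyarfas} A.~Gy\'arf\'as.  Problems from the world surrounding
  perfect graphs.  \emph{Applicationes Mathematicae} 19, 1987.

\bibitem{kpw} T.~Krawczyk, A.~Pawlik and B.~Walczak.  Coloring
  triangle-free rectangle overlap graphs with $O(\log\log n)$ colors.
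  \emph{Discrete Comput. Geom.} 53, 2015.  arXiv:1301.0541.

\bibitem{pt} P.~Pournajafi and N.~Trotignon.  Burling graphs revisited,
  part III: Applications to $\chi$-boundedness.  \emph{European J. Combin.}
  116, 2024.

\bibitem{ss} A.~Scott and P.~Seymour.  Induced subgraphs of graphs with
  large chromatic number. VI. Banana trees.  \emph{J. Combin. Theory
  Ser. B} 145, 2020.

\bibitem{walczakL} B.~Walczak.  Coloring triangle-free L-graphs with
  $O(\log\log n)$ colors.  arXiv:2002.10755.

\bibitem{walczak} B.~Walczak.  On the coarse Hadwiger conjecture and
  Scott's conjecture.  arXiv:2612.40211.

\bibitem{ww} H.~Wang and R.~Wu.  Optimal $K_t$-free list colorings and the
  Pollyanna property of graphs with no triangular wheel.  arXiv:2610.35225.

\end{thebibliography}

\end{document}
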